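\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.2cm]{geometry}
\allowdisplaybreaks[2]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SX}{\mathcal{X}}
\newcommand{\SY}{\mathcal{Y}}
\newcommand{\IP}[2]{\left<#1,#2\right>}
\newcommand{\vn}[1]{\lVert#1\rVert}
\newcommand{\cc}{\mathrm{c.c.}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{QN}{Question}
\newtheorem*{conj}{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
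\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Shrinking breathers for the curve diffusion flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E40, 35B44, 35B32}

\begin{abstract}
In this paper we study finite-time singularities of closed immersed planar
curves moving by the curve diffusion flow. We construct Type I singularities
whose rescaling is periodic in logarithmic time and has no self-similar limit
along any sequence of times, even modulo rigid motions. This disproves Chou's
conjecture and rules out a monotonicity formula of Huisken's type. The same
behaviour occurs for the surface diffusion flow of closed immersed
hypersurfaces in every dimension. We also prove that the shrinking lemniscate
of Bernoulli is stable among curves of zero signed area.
\end{abstract}
\maketitle

\section{Introduction}

The singularity theory of mean curvature flow rests on Huisken's monotonicity
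formula \cite{Huisken}. The formula shows that Type I singularities are
asymptotically self-similar, and so reduces their study to an elliptic
equation. It also excludes compact \emph{breathers}, solutions that return to a
scaled copy of themselves without being self-similar (see \cite{MM}, and
\cite{Topping} for non-compact expanding examples). A basic question for
fourth-order flows is whether any of this survives.

We answer this question for the surface diffusion flow of Mullins
\cite{Mullins} and for its one-dimensional case, the curve diffusion flow.
The behaviour of the latter near stable equilibria is well understood. Circles
are stable \cite{EG,EMS,W13}, as are line segments with free boundary on two
parallel lines \cite{WW}. Every closed solution that exists for all time
converges to a possibly multiply-covered circle \cite{W22}.

Much less is known about singularities, and the existing picture is built on
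self-similar solutions. Edwards et al.\ \cite{EGMWW} found that the lemniscate
of Bernoulli shrinks homothetically, and Andrews and Wheeler \cite{AW} have
recently constructed infinitely many further closed shrinkers, which they call
epicyclic. For surfaces, self-similar pinchoff was studied numerically in
\cite{BBW}, and pinchoff has now been established by Wheeler \cite{W26}.
Wheeler and Wheeler \cite[Section 1.1]{WW} single out two gaps in the theory
for curves: the known Lyapunov functionals give no classification of blowups,
and it is not known whether even symmetric perturbations of the lemniscate
return to it after rescaling. This paper addresses both.

Let us fix notation. We identify $\R^2$ with $\C$. For a closed immersed curve
$\gamma$ we write $s$ for arc-length, $\nu=i\gamma_s$ for the unit normal and
$k=\IP{\gamma_{ss}}{\nu}$ for the curvature. The length, signed area and
winding number are
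\[
L=\int_\gamma ds\,,\qquad A=-\frac12\int_\gamma\IP{\gamma}{\nu}\,ds\,,\qquad
\omega=\frac1{2\pi}\int_\gamma k\,ds\,.
\]
The flows we consider are the following.
\begin{description}
\item[(CD)] Curve diffusion flow, $\IP{\partial_t\gamma}{\nu}=-k_{ss}$. It
decreases $L$ and preserves $A$.
\item[(SD)] Surface diffusion flow, in which a hypersurface moves with outward
normal speed $\Delta H$. Here $H$ is the sum of the principal curvatures,
positive on spheres.
\end{description}
Smooth closed initial data generate a maximal solution, unique up to
reparametrisation \cite{EMS}. We denote its final time by $T$. We call a
solution \emph{self-similar} if all of its time slices agree up to dilations,
rigid motions and reparametrisation, and we call such a slice a \emph{soliton}.
Thus rotating and translating solutions count as self-similar.

\subsection{Shrinking breathers}

If a closed solution to (CD) has $T<\infty$, then
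$\vn{k}_2^2\ge c(T-t)^{-1/4}$ \cite{Chou,DKS}. The singularity is of
\emph{Type I} if also
\begin{equation}
\label{EQtypeI}
\vn{k}_2^2(t)\le C(T-t)^{-\frac14}\,.
\end{equation}
The analogue of Huisken's theorem was proposed by Chou \cite{Chou} in 2003. We
give the formulation of \cite{W22}.

\begin{conj}[Chou]
At a Type I singularity of \textup{(CD)}, with the centre of mass placed at the
origin, the rescaling $(T-t)^{-1/4}\gamma(\cdot,t)$ yields as $t\nearrow T$ a
solution of the shrinker equation $\IP{\gamma}{\nu}=4k_{ss}$.
\end{conj}

Our main result is that this is false. It remains false if we pass to
subsequences, allow rotations, and assume that the curvature is positive and
almost constant.

\begin{thm}
\label{TMmain}
Let $\epsilon_0\in(0,\frac1{100})$. For infinitely many $\omega\in\N$ there
exist a number $\Lambda$ with $|\Lambda-e^{-\sqrt2\pi}|<\epsilon_0$ and a smooth
solution $\gamma:\S^1\times(-\infty,T)\to\R^2$ to \textup{(CD)} with the
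following properties. It has winding number $\omega$, is not a multiple cover,
has centre of mass at the origin, and for all $t<T$:
\begin{itemize}
\item[(i)] $\gamma\big(\cdot,T-\Lambda^4(T-t)\big)=\Lambda\,\gamma(\cdot,t)$;
\item[(ii)] $0<\max k(\cdot,t)<(1+\epsilon_0)\min k(\cdot,t)$;
\item[(iii)] $\gamma(\cdot,t)$ is not a soliton.
\end{itemize}
In particular $\gamma$ shrinks to a point, satisfies \eqref{EQtypeI} and
$\vn{k}_\infty\le C(T-t)^{-1/4}$, and no subsequential limit of
$(T-t)^{-1/4}\gamma(\cdot,t)$ is a soliton.
\end{thm}

This explains the first gap mentioned above: the missing Lyapunov functional
does not exist.

\begin{cor}
\label{CYmono}
There is no real-valued function $\Phi(\gamma,r)$ of a closed immersed curve and
a scale $r>0$, with $\Phi(c\gamma,cr)=\Phi(\gamma,r)$ for all $c>0$, such that
$\Phi\big(\gamma(\cdot,t),(T-t)^{1/4}\big)$ is monotone along every solution to
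\textup{(CD)} with $T<\infty$ and is constant only along self-similar
solutions.
\end{cor}

Breathers also arise as singularity models for closed hypersurfaces, including
tori in $\R^3$. By a \emph{tangent flow} of $f$ at $x_0$ we mean a locally
smooth limit of the flows $r_j^{-1}\big(f(\cdot,T+r_j^4t)-x_0\big)$, $t<0$,
where $r_j\searrow0$.

\begin{thm}
\label{TMsurface}
For each $p\ge1$ there exists a smooth immersed solution
$f:\S^1\times\S^p\times[0,T)\to\R^{p+2}$ to \textup{(SD)} that collapses onto a
round $p$-sphere at time $T<\infty$, with principal curvatures bounded by
$C(T-t)^{-1/4}$. At each point of this sphere, the tangent flows are the
parabolic dilations of $\gamma\times\R^p$, where $\gamma$ is a solution from
Theorem \ref{TMmain} with final time zero. They are not unique, and none is
self-similar.
\end{thm}

\begin{rmk}
The curves in Theorem \ref{TMmain} are symmetric under reflection in a line.
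One half of the curve meets this line orthogonally at its endpoints, with
$k_s=0$ there. So breathers also occur for the free boundary problem of
\cite{WW} when the two supporting lines coincide.
\end{rmk}

Let us describe the construction. An epicyclic shrinker is a long chain of
nearly round loops. We let the radius and spacing of the loops vary slowly along
the chain. In the limit of tightly packed loops these variations obey an
explicit first-order system, \eqref{EQlimit} below, and this system has a Hopf
bifurcation. There are two obstacles to transferring the bifurcation to (CD).
First, the limit is singular, and the full equation has a resonance that the
limit does not see. We locate the resonance and avoid it. Second, the curves
close up only when a certain function of the bifurcation parameter is rational.
We must therefore prove that the parameter varies along the bifurcating branch,
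which requires an exact third-order calculation.

The shrinkers from which we bifurcate are due to Andrews and Wheeler \cite{AW}.
That a Hopf bifurcation in similarity variables produces discrete
self-similarity is a known idea \cite{EF}, observed numerically for thin films
in \cite{DFTK}. We treat the bifurcation in the manner of Crandall and
Rabinowitz \cite{CR}. Our reduction of the Bloch spectrum follows a standard
method in pattern formation \cite{Mielke}, and resonances are avoided along a
sequence of parameters as in, for example, \cite{MaMo}.

Our examples have self-intersections, and so they do not decide Giga's
conjecture that a solution which remains embedded is global (see \cite{W22}).
Their winding numbers are large, which suggests the following.

\begin{QN}
Does the conclusion of Chou's conjecture hold for $\omega=0$ or $\omega=1$?
\end{QN}

\subsection{The lemniscate}

In view of Corollary \ref{CYmono}, convergence to a shrinker has to be proved
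using properties of that shrinker. We do this for the lemniscate
$\Gamma=\{(x^2+y^2)^2=x^2-y^2\}$, with unit normal $\nu_\Gamma$.

\begin{thm}
\label{TMlem}
There exists an $\epsilon_1>0$ with the following property. Suppose
$\gamma_0=\Gamma+\phi_0\nu_\Gamma$ is smooth, $\vn{\phi_0}_{C^4}<\epsilon_1$ and
$A(\gamma_0)=0$. Then the solution to \textup{(CD)} with initial data $\gamma_0$
shrinks to a point $x_0$ in finite time $T$. After reparametrisation,
\[
\big(24(T-t)\big)^{-\frac14}\big(\gamma(\cdot,t)-x_0\big)
\]
converges in the $C^\infty$ topology to a rotation of $\Gamma$ as $t\nearrow T$.
\end{thm}

\begin{rmk}
The hypothesis $A(\gamma_0)=0$ is necessary, since $A$ is preserved. It holds
automatically for perturbations that retain the reflection symmetry exchanging
the two lobes. Theorem \ref{TMlem} thus answers the stability question of
\cite{WW} for the lemniscate, and shows that no symmetry is needed.
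\end{rmk}

\section{Evolution equations and the limiting system}

We parametrise locally convex curves by their normal angle $\theta$. Given a
function $h(\theta)$ with $\rho=h+h_{\theta\theta}>0$, the curve
$\gamma=(h+ih_\theta)e^{i\theta}$ has $\gamma_\theta=i\rho e^{i\theta}$. Hence
$\nu=-e^{i\theta}$, $k=\rho^{-1}$ and $\partial_s=\rho^{-1}\partial_\theta$, and
(CD) becomes
\begin{equation}
\label{EQsupport}
h_t=k_{ss}=\frac1{2\rho}\big(\rho^{-2}\big)_{\theta\theta}\,.
\end{equation}
For $\varepsilon>0$ we study the rescaled equation
\begin{equation}
\label{EQu}
\varepsilon(u_\tau-u)=\big(1+(1+\varepsilon)\partial_x^2\big)W(u)\,,
\end{equation}
where
\begin{equation}
\label{EQW}
W(u)=\frac1{2u}\big(u^{-2}\big)_{xx}
=-u^{-4}u_{xx}+3u^{-5}u_x^2
=\frac13\big(u^{-3}\big)_{xx}-u^{-5}u_x^2\,.
\end{equation}

\begin{lem}
\label{LMclose}
Let $u:\R\times\R\to(0,\infty)$ be a smooth solution to \eqref{EQu} that is even
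and $2\pi N$-periodic in $x$. Set $n=\sqrt{1+\varepsilon}$ and suppose that
$N/n=\omega/d$ for coprime positive integers $\omega$, $d$ with $d\ge2$. Then
\[
\rho(\theta,t)=e^{-\tau}u(n\theta,\tau)\,,\qquad
e^{-4\tau}=4\varepsilon n^2(T-t)\,,
\]
is the radius of curvature of a solution
$\gamma:(\R/2\pi\omega\Z)\times(-\infty,T)\to\C$ to \textup{(CD)}. The curve
$\gamma(\cdot,t)$ is the image of $\rho(\cdot,t)$ under a fixed linear map. It
has $d$-fold rotational symmetry about the origin and is symmetric in the real
axis.
\end{lem}

\begin{proof}
We have $\rho_t=\varepsilon n^2e^{3\tau}(u_\tau-u)$ and
$k_{ss}=n^2e^{3\tau}W(u)$, so \eqref{EQu} says that
$\rho_t=(1+\partial_\theta^2)k_{ss}$. Since $\omega/d\notin\Z$, the operator
$1+\partial_\theta^2$ is invertible on smooth functions of period
$2\pi\omega/d$. Therefore $h=(1+\partial_\theta^2)^{-1}\rho$ solves
\eqref{EQsupport}. The associated curve satisfies
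$\gamma(\theta+2\pi\omega/d)=e^{2\pi i\omega/d}\gamma(\theta)$ and
$\gamma(-\theta)=\overline{\gamma(\theta)}$.
\end{proof}

We seek solutions of the form $u(x,\tau)=U(x,\kappa x,\mu\tau)$, where
$U(x,y,\sigma)$ is $2\pi$-periodic in each variable. Eventually we take
$\kappa=1/N$. With $\partial=\partial_x+\kappa\partial_y$, set
\[
\SF(U)=\varepsilon(\mu U_\sigma-U)-\big(1+(1+\varepsilon)\partial^2\big)W(U)\,,
\]
where $\partial$ also replaces $\partial_x$ in \eqref{EQW}. In this section we
solve a truncation of the equation $\SF(U)=0$.

Let $\SA$ be the Banach algebra of $2\pi$-periodic functions of $x$ with
absolutely summable Fourier coefficients, and let
$\SA^4=\{\phi\in\SA:\partial_x^4\phi\in\SA\}$. Denote by $\SX$ the space of real
functions
\[
Z=\sum_{|j|,|m|\le2}Z_{jm}(x)e^{i(jy+m\sigma)}\,,\qquad
Z(-x,-y,\sigma)=Z(x,y,\sigma)\,,
\]
with $Z_{jm}\in\SA^4$, and by $\SY$ the same space with $Z_{jm}\in\SA$. We call
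$(j,m)$ a \emph{mode}, and write $\Pi$ for the projection onto the modes
$|j|,|m|\le2$. Each $Z$ splits uniquely as
\[
Z=R(y,\sigma)+\sqrt2\Re\big(a(y,\sigma)e^{ix}\big)+w(x,y,\sigma)\,,
\]
where $w$ contains only the frequencies $e^{ilx}$ with $|l|\ge2$. We write
$Z=(R,a,w)$. Note that $R$ and $\Re a$ are even in $y$, and
$\operatorname{Im}a$ is odd. We use the scalings
\begin{gather*}
\varepsilon=\delta^2\,,\qquad\kappa=\tfrac12\delta^2\xi\,,\\
I_\delta(R,a,w)=(R,\delta a,\delta w)\,,\qquad
J_\delta(R,a,w)=(\delta^2R,\delta^3a,\delta w)\,.
\end{gather*}

\begin{lem}
\label{LMlimit}
For $Z\in\SX$ near $Z_0=(1,1,0)$ and $\delta$ small, the map
\[
\SF_\delta(Z,\xi,\mu)=J_\delta^{-1}\Pi\SF(I_\delta Z)\in\SY
\]
extends across $\delta=0$ as an analytic function of $(\delta,Z,\xi,\mu)$, with
\[
\SF_0=\Pi
\begin{pmatrix}
\mu R_\sigma-R+R^{-5}\big(|a|^2+\langle w_x^2\rangle\big)\\
\mu a_\sigma-a+(1-i\xi\partial_y)(R^{-4}a)\\
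R^{-4}(w_{xx}+w_{xxxx})
\end{pmatrix}.
\]
Here $\langle\,\cdot\,\rangle$ denotes the average in $x$.
\end{lem}

\begin{proof}
The expression $\SF(U)$ is a polynomial in the parameters, $U^{-1}$, $U_\sigma$
and $U,\partial U,\dots,\partial^4U$. As $U=I_\delta Z$ is close to $1$ in the
algebra of absolutely convergent Fourier series in three variables,
$\Pi\SF(I_\delta Z)$ is analytic. It remains to find its first Taylor
coefficients in $\delta$, and this can be done one Fourier coefficient at a
time.

Write $U=R+\delta Y$ with $Y=\sqrt2\Re(ae^{ix})+w$. Since $\kappa=O(\delta^2)$,
the last two expressions in \eqref{EQW} give respectively
\[
W=-\delta R^{-4}Y_{xx}+O(\delta^2)\,,\qquad
\langle W\rangle=-\delta^2R^{-5}\langle Y_x^2\rangle+O(\delta^3)\,,
\]
and $\langle Y_x^2\rangle=|a|^2+\langle w_x^2\rangle$. The operator
$1+(1+\varepsilon)\partial^2$ acts on the coefficient of $e^{ilx}$ as
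$1+O(\delta^4)$ if $l=0$, as $-\delta^2(1-i\xi\partial_y)+O(\delta^4)$ if $l=1$,
and as $1-l^2+O(\delta^2)$ if $|l|\ge2$. The three components of
$\Pi\SF(I_\delta Z)$ are therefore divisible by $\delta^2$, $\delta^3$ and
$\delta$, with the stated leading terms.
\end{proof}

Setting $w=0$, dropping $\Pi$, and using a dot for $\mu\partial_\sigma$, we
obtain the limiting system
\begin{equation}
\label{EQlimit}
\dot R=R-R^{-5}|a|^2\,,\qquad
\dot a=a-(1-i\xi\partial_y)(R^{-4}a)\,.
\end{equation}
Consider a perturbation $(r\cos jy,\ \alpha\cos jy+i\beta\sin jy)$ of the
equilibrium $(R,a)=(1,1)$. The linearisation of the right hand side acts on
$(r,\alpha,\beta)$ by $M(j\xi)$, where
\[
M(\xi)=\begin{pmatrix}6&-2&0\\4&0&-\xi\\4\xi&-\xi&0\end{pmatrix}.
\]
For $j=0$ the variable $\beta$ is absent, and the remaining $2\times2$ block has
eigenvalues $2$ and $4$. The characteristic polynomial of $M(\xi)$ is
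\[
P(\lambda,\xi)=(\lambda-6)(\lambda^2-\xi^2)+8(\lambda-\xi^2)\,.
\]
For real $\mu$ and $\xi$ we have
\begin{equation}
\label{EQP}
P(i\mu,\xi)=6\mu^2-2\xi^2+i\mu(8-\xi^2-\mu^2)\,,
\end{equation}
and so
\begin{equation}
\label{EQroots}
P(i\mu,\xi)=0\quad\Longleftrightarrow\quad(\xi^2,\mu^2)=(0,0)\ \text{ or }\ (6,2)\,.
\end{equation}

First we recover the epicyclic shrinkers of \cite{AW} in the form that we need.

\begin{lem}
\label{LMepi}
There is an analytic family $Z_\delta\in\SX$ through $Z_0$, independent of
$(y,\sigma)$, with $\SF_\delta(Z_\delta,\xi,\mu)=0$ for all $\xi$ and $\mu$. The
function $u_\delta=I_\delta Z_\delta$ is an even, $2\pi$-periodic, stationary
solution to \eqref{EQu}, and in $\SA^4$
\begin{equation}
\label{EQepi}
u_\delta=R_\delta+\sqrt2\,\delta\cos x+O(\delta^2)\,,\qquad R_\delta=1+O(\delta)\,.
\end{equation}
\end{lem}

\begin{proof}
On functions of $x$ alone, $\Pi$ is the identity and $\SF_\delta$ does not
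depend on $(\xi,\mu)$. The derivative of $\SF_0$ at $Z_0$ consists of minus the
$2\times2$ block above and the operator $\partial_x^2+\partial_x^4$ on
frequencies $|l|\ge2$. Both are invertible, so the implicit function theorem
applies.
\end{proof}

We wish to vary $\xi$ while keeping $\kappa$ fixed. So we introduce
$\eta=\sqrt{2\kappa}$, and from now on $\delta=\eta/\sqrt\xi$. Call $V\in\SX$
\emph{normalised} if the coefficient of $e^{i(y+\sigma)}$ in $\langle V\rangle$
equals $\frac12$. This is two real conditions. For normalised $V$ and a real
amplitude $z$, set
\[
\SG(V,\xi,\mu;z,\eta)=z^{-1}\SF_\delta(Z_\delta+zV,\xi,\mu)\,.
\]
By Lemmas \ref{LMlimit} and \ref{LMepi}, $\SG$ is analytic, including at $z=0$
and at $\eta=0$.

\begin{lem}
\label{LMtrunc}
There is a normalised $V_0$ such that $\SG$ vanishes at
$(V_0,\sqrt6,\sqrt2;0,0)$ and its derivative in $(V,\xi,\mu)$ is invertible
there. The nearby zeros of $\SG$ therefore form an analytic family
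$(V,\xi,\mu)(z,\eta)$. Moreover $V(0,\eta)$ contains only the modes $|j|=|m|=1$.
\end{lem}

\begin{proof}
At $z=0$ the map $\SG$ is linear in $V$ and preserves modes. Let also $\eta=0$.
Then it acts invertibly on $w$, and it acts on $(r,\alpha,\beta)$ in the mode
$(j,m)$ by $im\mu-M(j\xi)$, with $\beta$ omitted if $j=0$. At
$(\xi,\mu)=(\sqrt6,\sqrt2)$, \eqref{EQroots} shows that this is invertible
unless $|j|=|m|=1$.

Since $P(\lambda,\sqrt6)=(\lambda-6)(\lambda^2+2)$, the eigenvalue
$\lambda=i\sqrt2$ of $M(\sqrt6)$ is simple. Its eigenvector is
\[
c=\Big(1,\ 3-\frac\lambda2,\ \frac{3-3\lambda}{\sqrt6}\Big)\,.
\]
We define $V_0$ by $j=1$, $(r,\alpha,\beta)=ce^{i\sigma}+\bar ce^{-i\sigma}$ and
$w=0$. The eigenvalue continues to a function $\lambda(\xi)$, and
differentiating $P=0$ at $\xi^2=6$ gives
\[
\Re\frac{d\lambda}{d(\xi^2)}=-\Re\frac{2+\lambda}{4+12\lambda}=-\frac2{19}\ne0\,.
\]
On the modes $|j|=|m|=1$, the derivative of $\SG$ is the map
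\[
(c',\xi',\mu')\mapsto(\lambda-M)c'+(i\mu'-\xi'M_\xi)c
\]
between real six-dimensional spaces, where $c'\in\C^3$ has first entry zero.
Suppose that the image of $(c',\xi',\mu')$ is zero. Pairing with a left
eigenvector gives $i\mu'=\xi'\,d\lambda/d\xi$, so $\xi'=\mu'=0$. Then $c'$ is a
multiple of $c$, so $c'=0$. This proves invertibility.

Finally, the projection of $V(0,\eta)$ onto the modes $|j|=|m|=1$ is again a
normalised solution near $V_0$. By uniqueness it equals $V(0,\eta)$.
\end{proof}

The next calculation is what will allow us to close the curves.

\begin{lem}
\label{LMcubic}
We have $\xi(z,0)^2=6-18z^2+O(z^3)$ and $\mu(z,0)^2=2-18z^2+O(z^3)$.
\end{lem}

\begin{proof}
Write $Z_0+zV(z,0)=(R,a,w)$. As $R$ is close to $1$, the third component of
$\SF_0=0$ forces $w=0$. Substitute $(R,a)$ into the untruncated system
\eqref{EQlimit}. The error is annihilated by $\Pi$. Its terms of order $z$ and
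$z^2$ lie in the range of $\Pi$, because $V_0$ contains only the modes
$|j|=|m|=1$, and so they vanish. Its term of order $z^3$ is a trigonometric
polynomial in modes on which the linearisation is invertible, and so it can be
removed by adding a term of order $z^3$ to $(R,a)$. We may therefore assume that
\eqref{EQlimit} holds up to $O(z^4)$, with $\xi$ and $\mu$ unchanged.

Put $R=e^r$, $a=e^{\alpha+i\beta}$ and
\[
b=\xi\beta_y\,,\qquad g=2\alpha-6r\,,\qquad f=\alpha-4r\,.
\]
Then $b$ has zero average in $y$, and \eqref{EQlimit} gives $\dot r=1-e^g$,
$\dot\alpha=1-e^{-4r}(1+b)$ and $\dot b=\xi^2(e^{-4r}f_y)_y$. Thus, up to
$O(z^4)$,
\begin{equation}
\label{EQexp}
\begin{aligned}
\dot r+g&=-\tfrac12g^2-\tfrac16g^3\,,\\
\dot\alpha-4r+b&=-8r^2+4rb+\tfrac{32}3r^3-8r^2b\,,\\
\dot b-\xi^2f_{yy}&=\xi^2\big((-4r+8r^2)f_y\big)_y\,.
\end{aligned}
\end{equation}
Expand $r=zr_1+z^2r_2+\cdots$, and likewise for the other variables. In the rest
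of this proof $E=e^{i\sigma}$ and $\lambda=i\sqrt2$, so that $\lambda^2=-2$. The
first-order terms are determined by $V_0$, and their coefficients are listed
under $E\cos y$ in the table below. At order $z^2$ the right hand sides of
\eqref{EQexp} are
\begin{gather*}
\big(-2+(E^2+\cc)\big)\cos^2y\,,\qquad
\big(8+((4-12\lambda)E^2+\cc)\big)\cos^2y\,,\\
\big(-48-((24+12\lambda)E^2+\cc)\big)\cos2y\,.
\end{gather*}
In each of the four modes that appear here, \eqref{EQexp} has a unique solution
(recall that $b=0$ when $j=0$). These solutions form the last four columns of the
table. The coefficients of negative powers of $E$ are the complex conjugates.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|cccc}
&E\cos y&1&E^2&\cos2y&E^2\cos2y\\\hline
r&1&-1&-\frac{13+2\lambda}{12}&\frac32&\frac{4-7\lambda}6\\
g&-\lambda&-1&\frac{-1+13\lambda}6&-1&-\frac{25+8\lambda}6\\
f&-1-\frac\lambda2&\frac12&1+\frac54\lambda&-2&-\frac{11}4+\frac\lambda2\\
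b&3-3\lambda&0&0&10&-12-\frac{21}2\lambda
\end{array}
\]

Let $[\,\cdot\,]$ denote the coefficient of $E\cos y$. No other second-order
mode can combine with a first-order term to produce $E\cos y$. So applying
$[\,\cdot\,]$ to the right hand sides of \eqref{EQexp} gives $z^3C_1$, $z^3C_2$
and $z^3C_3$ up to $O(z^4)$, where
\begin{align*}
C_1&=-[g_1g_2]-\tfrac16[g_1^3]
=\big(3+\tfrac34\lambda\big)+\tfrac34\lambda=3+\tfrac32\lambda\,,\\
C_2&=-16[r_1r_2]+4[r_1b_2]+4[r_2b_1]+\big[\tfrac{32}3r_1^3-8r_1^2b_1\big]\\
&=(16+12\lambda)+(-4-21\lambda)+(6-15\lambda)+(-30+18\lambda)=-12-6\lambda\,,\\
C_3&=6\Big(-4[(r_2f_{1,y})_y]-4[(r_1f_{2,y})_y]+8[(r_1^2f_{1,y})_y]\Big)\\
&=6\big((11-\lambda)+(-19+2\lambda)+(6+\lambda)\big)=-12+12\lambda\,.
\end{align*}
Up to $O(z^4)$, the $E\cos y$ component of \eqref{EQexp} now reads
\begin{gather*}
[\alpha]=\big(3-\tfrac12i\mu\big)[r]+\tfrac12z^3C_1\,,\qquad
[b]=4[r]-i\mu[\alpha]+z^3C_2\,,\\
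i\mu[b]+\xi^2\big([\alpha]-4[r]\big)=z^3C_3\,.
\end{gather*}
Eliminating $[\alpha]$ and $[b]$, and using $[r]=z+O(z^2)$, we find
\[
P(i\mu,\xi)=-2(4C_1+\lambda C_2-C_3)z^2+O(z^3)=(-72+36\lambda)z^2+O(z^3)\,.
\]
By \eqref{EQP} this means that $3\mu^2-\xi^2=-36z^2+O(z^3)$ and
$8-\xi^2-\mu^2=36z^2+O(z^3)$. The lemma follows.
\end{proof}

\section{Spectral estimates and global analysis}

We now remove the truncation. For this we need to find all imaginary eigenvalues
of the linearisation of \eqref{EQu} at $u=u_\delta$, for perturbations of every
wavelength. For a perturbation $e^{iqx}\phi$, with $\phi$ of period $2\pi$ in
$x$ and $|q|\le\frac12$, the linearised equation is
$\varepsilon\phi_\tau=\SL_{\delta,q}\phi$. Here, with $\partial=\partial_x+iq$,
\begin{equation}
\label{EQbloch}
\begin{aligned}
\SL_{\delta,q}\phi&=\varepsilon\phi+\big(1+(1+\varepsilon)\partial^2\big)W'\phi\,,\\
W'\phi&=-\partial^2(u^{-4}\phi)-2u^{-5}u_x\partial\phi+5u^{-6}u_x^2\phi\,.
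\end{aligned}
\end{equation}

\begin{lem}
\label{LMbloch}
There is an analytic function $\zeta(\delta)$ with $\zeta(0)=\sqrt2$ such that
the following holds. Consider a sequence of real triples $(\delta,q,\Omega)$
with $\delta\searrow0$ and $|q|\le\frac12$, such that $i\Omega$ is an eigenvalue
of $\SL_{\delta,q}:\SA^4\to\SA$. Then along a subsequence either
\begin{itemize}
\item[(a)] $(2|q|/\varepsilon,|\Omega|/\varepsilon)$ converges to $(0,0)$ or to
$(\sqrt6,\sqrt2)$; or
\item[(b)] $\Omega/\varepsilon\to0$, and $|q|=\delta\zeta(\delta)$ whenever
$\Omega=0$.
\end{itemize}
\end{lem}

\begin{proof}
By complex conjugation we may assume $q\ge0$. The operator $\SL_{0,q}$
multiplies $e^{ilx}$ by the real number $(l+q)^2(1-(l+q)^2)$, which vanishes
only if $q=0$ and $|l|\le1$. If $q+|\Omega|$ is bounded away from zero, then
$(\SL_{0,q}-i\Omega)^{-1}:\SA\to\SA^4$ is uniformly bounded. Since
$\SL_{\delta,q}-\SL_{0,q}=O(\delta)$ as a map $\SA^4\to\SA$, we conclude that
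$(q,\Omega)\to(0,0)$.

Write $\phi=\phi_0+\phi_1e^{ix}+\phi_{-1}e^{-ix}+\phi^\perp$. For
$(\delta,q,\Omega)$ near zero, the components $|l|\ge2$ of the equation
$(\SL_{\delta,q}-i\Omega)\phi=0$ determine $\phi^\perp$ as a linear function of
$(\phi_0,\phi_1,\phi_{-1})$. This function is analytic in the parameters and has
norm $O(\delta)$. The three remaining components form a linear system, whose
determinant $D(\delta,q,\Omega)$ is analytic near zero and vanishes along our
sequence. As $u$ is even, $D$ is real when $\Omega=0$.

Let us compute $D$ to leading order. Put $\phi_{\pm1}=\delta\psi_\pm/\sqrt2$ and
suppose $|\phi_0|+|\psi_+|+|\psi_-|\le1$. By \eqref{EQepi}, the function
$u^{-5}u_x$ equals $-\sqrt2\delta\sin x+O(\delta^2)$, and it has zero average.
In particular $\langle u^{-5}u_x\partial(\phi_0+\phi^\perp)\rangle=O(\delta^3)$.
From \eqref{EQbloch} we obtain the Fourier coefficients
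\begin{align*}
(W'\phi)_0&=(5\varepsilon+q^2)\phi_0-\varepsilon(\psi_++\psi_-)
+O\big((\delta+q)(\varepsilon+q^2)\big)\,,\\
\sqrt2\,\delta^{-1}(W'\phi)_{\pm1}&=-4\phi_0+\psi_\pm+O(\delta+q)\,.
\end{align*}
The operator $1+(1+\varepsilon)\partial^2$ multiplies these by $1+O(q^2)$ and by
$-(\varepsilon\pm2q)+O(q(\varepsilon+q))$ respectively. So the matrix of the
system is conjugate to
\[
\begin{pmatrix}
6\varepsilon+q^2-i\Omega&-\varepsilon&-\varepsilon\\
4(\varepsilon+2q)&-2q-i\Omega&0\\
4(\varepsilon-2q)&0&2q-i\Omega
\end{pmatrix},
\]
up to errors $O((\delta+q)(\varepsilon+q^2))$ in the first row and
$O((\delta+q)(\varepsilon+q))$ in the other two. Therefore
\begin{equation}
\label{EQdet}
\begin{aligned}
D&=-(6\varepsilon+q^2-i\Omega)(\Omega^2+4q^2)+8\varepsilon(4q^2-i\varepsilon\Omega)\\
&\qquad+O\big((\delta+q)(\varepsilon+q^2+|\Omega|)(\varepsilon+q+|\Omega|)^2\big)\,.
\end{aligned}
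\end{equation}

Suppose first that $(2q/\varepsilon,\Omega/\varepsilon)$ converges along a
subsequence to some $(\xi,\mu)\in\R^2$. Then $\varepsilon^{-3}D\to-P(i\mu,\xi)$,
and \eqref{EQroots} gives (a).

Otherwise $(q+|\Omega|)/\varepsilon\to\infty$. Dividing the equation $D=0$ by
$\Omega^2+4q^2$ gives
\[
6\varepsilon+q^2-i\Omega-\frac{32\varepsilon q^2}{\Omega^2+4q^2}
=o(\varepsilon+q^2+|\Omega|)\,.
\]
The imaginary part shows that $\Omega=o(\varepsilon+q^2)$. Hence
$q/\varepsilon\to\infty$ and $\Omega=o(q)$. The real part then shows that
$q^2-2\varepsilon=o(\varepsilon+q^2)$. Thus $q/\delta\to\sqrt2$ and
$\Omega/\varepsilon\to0$. Finally, by \eqref{EQdet} the function
$\delta^{-4}D(\delta,\delta\zeta,0)$ of $(\delta,\zeta)$ extends analytically to
$\delta=0$, where it equals $4\zeta^2(2-\zeta^2)$. Its zeros near $(0,\sqrt2)$
form the graph of an analytic function $\zeta(\delta)$. This gives (b).
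\end{proof}

Alternative (b) is the resonance mentioned in the introduction. For large
$N\in\N$ let $\eta_N=\sqrt{2/N}$, which corresponds to $\kappa=1/N$. Using the
family from Lemma \ref{LMtrunc}, set
\[
\xi_N=\xi(0,\eta_N)\,,\qquad\mu_N=\mu(0,\eta_N)\,,\qquad
\varepsilon_N=\delta_N^2=\frac2{N\xi_N}\,.
\]
We call $N$ \emph{non-resonant} if $im\varepsilon_N\mu_N$ is not an eigenvalue
of $\SL_{\delta_N,j/N}$ for any integers $j$, $m$ with $|j|\le N/2$ and
$\max\{|j|,|m|\}\ge3$.

\begin{lem}
\label{LMnonres}
Infinitely many $N$ are non-resonant.
\end{lem}

\begin{proof}
Put $j_N=N\delta_N\zeta(\delta_N)$. Since $\zeta$ and $\xi(0,\cdot)$ are
analytic,
\[
j_N=c_0\sqrt N+c_1+O(N^{-\frac12})\qquad\text{with }c_0>0\,.
\]
So $j_N\to\infty$ and $j_{N+1}-j_N\to0$. It follows that $j_N\notin\Z$ for
infinitely many $N$.

Suppose that infinitely many of these $N$ are resonant, and apply Lemma
\ref{LMbloch} with $q=j/N$ and $\Omega=m\varepsilon_N\mu_N$. We have
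$(2q/\varepsilon_N,\Omega/\varepsilon_N)=(j\xi_N,m\mu_N)$ and
$(\xi_N,\mu_N)\to(\sqrt6,\sqrt2)$. Alternative (a) contradicts
$\max\{|j|,|m|\}\ge3$. Alternative (b) forces $m=0$ for large $N$, and then
$|j|=j_N$, which is also a contradiction.
\end{proof}

We can now produce periodic solutions of the full equation.

\begin{prop}
\label{PNbranch}
Let $N$ be non-resonant and sufficiently large. For small $z$ there exist
analytic functions $\hat\xi(z)$, $\hat\mu(z)$ with $\hat\xi(0)=\xi_N$,
$\hat\mu(0)=\mu_N$, and smooth positive solutions $u^z$ to \eqref{EQu} with
$\varepsilon=2/(N\hat\xi(z))$, such that:
\begin{itemize}
\item[(i)] $u^z$ is even and $2\pi N$-periodic in $x$, is
$2\pi/\hat\mu(z)$-periodic in $\tau$, and converges uniformly to $u_{\delta_N}$
as $z\to0$;
\item[(ii)] the coefficient of $e^{ix/N}$ in $u^z(\cdot,\tau)$ is
$z\cos(\hat\mu(z)\tau)+O(z^2)$, uniformly in $\tau$;
\item[(iii)] $\hat\xi''(0)\ne0$.
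\end{itemize}
\end{prop}

\begin{proof}
The number $N$ is fixed in this proof, and constants may depend on it. Let $Y_N$
be the Banach algebra of real functions $v(x,\sigma)$ that are even and
$2\pi N$-periodic in $x$, are $2\pi$-periodic in $\sigma$, and have absolutely
summable Fourier coefficients. Let
$X_N=\{v\in Y_N:\partial_x^4v,\ \partial_\sigma v\in Y_N\}$. Each $v\in X_N$ has
a unique expansion
\[
v=\sum_{-N/2<j\le N/2}\ \sum_{m\in\Z}v_{jm}(x)e^{i(jx/N+m\sigma)}\,,\qquad
v_{jm}\in\SA^4\,.
\]
We again write $\Pi$ for the projection onto $|j|,|m|\le2$. The substitution
$y=x/N$ identifies $\SX$ with $\Pi X_N$ and $\SY$ with $\Pi Y_N$.

Let $\delta=\eta_N/\sqrt\xi$ and $\varepsilon=\delta^2$, and let $F$ be the
operator $\SF$ with $\partial=\partial_x$. For $v\in X_N$ with $\Pi v$
normalised, define the analytic map
\[
G(v,\xi,\mu;z)=z^{-1}F(u_\delta+zv)=\SD v+zQ(v,\xi,\mu;z)\in Y_N\,.
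\]
Here $\SD=F'(u_\delta)$ depends on $(\xi,\mu)$, and
$Q=\frac12F''(u_\delta)(v,v)$ at $z=0$. The operator $\SD$ acts on $v_{jm}$ by
$im\varepsilon\mu-\SL_{\delta,j/N}$, and so it commutes with $\Pi$.

For $V\in\SX$, the Taylor coefficients of $z^{-1}\SF(u_\delta+zI_\delta V)$ up
to order $z^2$ contain only modes with $|j|\le6$. If $N\ge9$, no $j$ with
$3\le|j|\le6$ is congruent modulo $N$ to one with $|j|\le2$. Hence
\begin{equation}
\label{EQcompare}
\Pi G(I_\delta V,\xi,\mu;z)=J_\delta\,\SG(V,\xi,\mu;z,\eta_N)+O(z^3)\,,
\end{equation}
locally uniformly in $(V,\xi,\mu)$. In particular $G$ vanishes at
$(v_0,\xi_N,\mu_N;0)$, where $v_0=I_{\delta_N}V(0,\eta_N)$.

We claim that the derivative of $G$ in $(v,\xi,\mu)$ is invertible at this
point. The operator $B=\varepsilon\mu\partial_\sigma+\partial_x^4+1$ is an
isomorphism $X_N\to Y_N$, and $\partial_x^4B^{-1}$ has norm at most one on
$Y_N$. Now $\SD-B$ is the sum of
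$((1+\varepsilon)u_\delta^{-4}-1)\partial_x^4$, whose coefficient is $O(\delta)$
in $\SA$, and of lower-order terms, which are compact. So for large $N$ the
operator $\SD$ is Fredholm of index zero. The same is then true of the
derivative of $G$, as the two normalisation conditions balance the two
parameters.

Let $(v',\xi',\mu')$ lie in the kernel of this derivative. Since
$v_0\in\Pi X_N$, we have $\SD(1-\Pi)v'=0$, and non-resonance gives $v'=\Pi v'$.
For large $N$ the derivative of $\SG$ at $(V(0,\eta_N),\xi_N,\mu_N;0,\eta_N)$ is
invertible by Lemma \ref{LMtrunc}. The maps $I_\delta$ and $J_\delta$ are
isomorphisms that depend analytically on $\xi$. So \eqref{EQcompare} at $z=0$
implies $(v',\xi',\mu')=0$, which proves the claim.

The implicit function theorem now yields an analytic curve
$(v(z),\hat\xi(z),\hat\mu(z))$ of zeros of $G$. The function
\[
u^z(x,\tau)=u_\delta(x)+z\,v(z)\big(x,\hat\mu(z)\tau\big)
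\]
is a positive classical solution to \eqref{EQu}, and it is smooth by parabolic
regularity. Statement (i) is clear. Statement (ii) holds because $v_0$ is real,
even and normalised, and contains only the modes $|j|=|m|=1$.

For (iii) we compare with the truncated branch. Differentiate $G=0$ at $z=0$ and
apply $1-\Pi$. Both $v_0$ and $F''(u_\delta)(v_0,v_0)$ lie in the range of
$\Pi$, so we obtain $\SD(1-\Pi)v'(0)=0$. Thus $(1-\Pi)v(z)=O(z^2)$. Since $\SD$
commutes with $\Pi$,
\[
\Pi G(\Pi v,\hat\xi,\hat\mu;z)
=z\,\Pi\big(Q(\Pi v,\hat\xi,\hat\mu;z)-Q(v,\hat\xi,\hat\mu;z)\big)=O(z^3)\,.
\]
By \eqref{EQcompare}, the triple $(I_\delta^{-1}\Pi v,\hat\xi,\hat\mu)$ solves
$\SG(\,\cdot\,;z,\eta_N)=O(z^3)$. As the derivative of $\SG$ is invertible, this
triple lies within $O(z^3)$ of the exact zero. In particular
$\hat\xi''(0)=\partial_z^2\xi(0,\eta_N)$. As $N\to\infty$ this converges to
$\partial_z^2\xi(0,0)$, which equals $-3\sqrt6$ by Lemma \ref{LMcubic}.
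\end{proof}

We are ready to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{TMmain}]
Fix a large non-resonant $N$, and consider the solutions $u^z$ for $0<z<z_0$,
with $z_0$ small. The quantity
\[
\frac Nn=N\Big(1+\frac2{N\hat\xi(z)}\Big)^{-\frac12}
=N-\frac1{\hat\xi(z)}+O(N^{-1})
\]
lies strictly between $N-1$ and $N$, because $\hat\xi(z)$ is close to $\sqrt6$.
It is continuous in $z$, and by Proposition \ref{PNbranch}(iii) it is not
constant on $(0,z_0)$. It therefore takes infinitely many rational values. In
lowest terms these are $\omega/d$ with $d\ge2$, and infinitely many $\omega$
occur. For each such value, Lemma \ref{LMclose} gives a closed solution $\gamma$
to (CD) with winding number $\omega$. Its centre of mass is the origin by
rotational symmetry.

Set $\Lambda=e^{-2\pi/\hat\mu(z)}$. Replacing $T-t$ by $\Lambda^4(T-t)$ advances
$\tau$ by one period, and so multiplies $\rho$ and $\gamma$ by $\Lambda$. This
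is (i). By taking $N$ large and then $z_0$ small, we make $\hat\mu(z)$ as close
as we like to $\sqrt2$ and $u^z$ as close as we like to $1$. This gives the
bound on $\Lambda$ and (ii).

For (iii), consider
\[
S(t)=\bigg|\int_0^{2\pi\omega}\rho\,e^{-id\theta/\omega}\,d\theta\bigg|
\bigg/\int_0^{2\pi\omega}\rho\,d\theta\,.
\]
Dilations, rigid motions and reparametrisations replace $\rho(\theta)$ by
$c\rho(\pm\theta+\theta_0)$, and so they do not change $S$. By Proposition
\ref{PNbranch}(ii),
\[
S=R_{\delta_N}^{-1}\big|z\cos(\hat\mu(z)\tau)\big|+O(z^2)\,.
\]
For small $z_0$ this is a non-constant periodic function of $\tau$. If
$\gamma(\cdot,t_0)$ were a soliton, uniqueness of the flow would make $S$
constant on $[t_0,T)$, a contradiction. If $\gamma$ were a $p$-fold cover, then
$p$ would divide $\omega$ and $\rho$ would have period $2\pi\omega/p$. As
$S\not\equiv0$, $p$ would also divide $d$, and so $p=1$.

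Finally, $(T-t)^{-1/4}\gamma(\cdot,t)$ is smooth and periodic in $\tau$. This
gives the curvature bounds, and shows that every subsequential limit is a dilate
of a time slice of $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CYmono}]
Along a solution from Theorem \ref{TMmain}, such a function would be both
monotone and periodic in $\log(T-t)$. It would therefore be constant, but the
solution is not self-similar.
\end{proof}

To obtain hypersurfaces we revolve the curve about a distant axis. After
rescaling, this changes the equation by an exponentially decaying term.

\begin{proof}[Proof of Theorem \ref{TMsurface}]
Let $\gamma^1+i\gamma^2=(h+ih_\theta)e^{i\theta}$ be a closed locally convex
curve. For small $\chi>0$ consider the immersion
\[
f(\theta,e)=\big((\chi^{-1}+\gamma^1)e,\ \gamma^2\big)\,,\qquad e\in\S^p\,.
\]
With $g=1+\chi\gamma^1$, its principal curvatures are $k$ and, with multiplicity
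$p$, $\chi g^{-1}\cos\theta$. The flow (SD) becomes
\[
h_t=\SN(h,\chi):=g^{-p}\Big(g^p\big(k+p\chi g^{-1}\cos\theta\big)_s\Big)_s\,.
\]
The right hand side is a smooth function of $\theta$, $\chi$ and
$h,\dots,\partial_\theta^4h$. It satisfies $\SN(h,0)=k_{ss}$ and
$\SN(ch,\chi)=c^{-3}\SN(h,c\chi)$. Shift $\tau$ so that $e^{-4\tau}=4(T-t)$, and
put $h=e^{-\tau}\tilde h$. Then
\begin{equation}
\label{EQrev}
\tilde h_\tau=\tilde h+\SN(\tilde h,\chi e^{-\tau})\,.
\end{equation}
For $\chi=0$, Theorem \ref{TMmain} provides a smooth solution $h_*$ with period
$\tau_*=|\log\Lambda|$. The linearisation $\partial_\tau-\SK(\tau)$ at $h_*$ is
uniformly parabolic with smooth periodic coefficients, so its period map is
compact on $C^{4+\alpha}(\S^1)$, where $0<\alpha<1$. We can therefore choose
$\beta\in(0,1)$ such that the period map $\SM$ of $\partial_\tau-\SK-\beta$ has
no spectrum on the unit circle. Let $\Pi_-$ and $\Pi_+$ be its spectral
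projections for the inside and the outside of that circle.

We claim that
\[
\partial_\tau-\SK-\beta:\
C^{4+\alpha,1+\frac\alpha4}\big(\S^1\times[0,\infty)\big)\to
C^{\alpha,\frac\alpha4}\big(\S^1\times[0,\infty)\big)
\]
has a bounded right inverse, where the H\"older norms are uniform in $\tau$. By
the Schauder estimates on each period, it suffices to choose a bounded sequence
of values $\phi_j=\phi(\cdot,j\tau_*)$. These must satisfy
$\phi_{j+1}=\SM\phi_j+b_j$, where the $b_j\in C^{4+\alpha}$ depend linearly and
uniformly boundedly on the right hand side. A suitable choice is
\[
\phi_j=\sum_{0\le l<j}\SM^{j-1-l}\Pi_-b_l-\sum_{l\ge j}\SM^{j-1-l}\Pi_+b_l\,.
\]

Now substitute $\tilde h=h_*+e^{-\beta\tau}\phi$ into \eqref{EQrev} and multiply
by $e^{\beta\tau}$. We obtain
\[
\phi_\tau-(1+\beta)\phi
-\int_0^1D\SN\big(h_*+ce^{-\beta\tau}\phi,\ c\chi e^{-\tau}\big)
\big(\phi,\ \chi e^{(\beta-1)\tau}\big)\,dc=0\,.
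\]
As $0<\beta<1$, the left hand side is a $C^1$ function of $(\phi,\chi)$ near
zero in the spaces above. It vanishes at zero, and its derivative in $\phi$
there is $\partial_\tau-\SK-\beta$. The implicit function theorem gives a small
solution $\phi$ for each small $\chi>0$.

By interior Schauder estimates, $\tilde h$ is smooth for $\tau\ge1$ and
$\tilde h-h_*\to0$ with all derivatives as $\tau\to\infty$. We start the flow at
$\tau=1$. It collapses onto the sphere $\chi^{-1}\S^p\times\{0\}$ with the
stated curvature bound. Rescale by $r_j\searrow0$ about a point of this sphere,
and pass to a subsequence along which $\log r_j$ converges modulo $\tau_*$, to
$\log c$ say. The rescaled flows then converge locally smoothly to
$c^{-1}\gamma(\cdot,c^4t)\times\R^p$, where $\gamma$ is the solution
corresponding to $h_*$, with final time zero. Every $c>0$ arises in this way.
The last assertion follows from Theorem \ref{TMmain}(iii).
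\end{proof}

We turn to the lemniscate. Let $r(s)$ solve $r''=-2r^3$ with $r(0)=0$ and
$r'(0)=1$, so that $r'^2=1-r^4$. This function is odd and satisfies
$r(s+L_\Gamma/2)=-r(s)$, where
\[
L_\Gamma=4\int_0^1\frac{dr}{\sqrt{1-r^4}}=5.244\ldots
\]
Define $\vartheta$ by $\vartheta'=r$ and $\vartheta(0)=-\frac\pi4$. Then
$r'+ir^2=ie^{2i\vartheta}$, and $\Gamma=re^{i\vartheta}$ parametrises the
lemniscate by arc-length, with
\[
\nu=-e^{3i\vartheta}\,,\qquad k=3r\,,\qquad\IP{\Gamma}{\nu}=-r^3\,,\qquad
\IP{\Gamma}{\Gamma_s}=rr'\,.
\]
In particular the speed $-k_{ss}+6\IP{\gamma}{\nu}$ vanishes on $\Gamma$, as
found in \cite{EGMWW}. Under a normal variation $\phi\nu$, the first variations
of $k_{ss}$ and $\IP{\gamma}{\nu}$ are
$(\phi''+k^2\phi)''+2kk''\phi+(k\phi)'k'$ and $\phi-rr'\phi'$. The linearisation
of the speed is therefore
\[
\SL\phi=-\phi''''-9r^2\phi''-51rr'\phi'+(99r^4-21)\phi\,.
\]
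Integrating by parts with $(r^2)''=2-6r^4$, we find
\begin{gather}
\label{EQmean}
\int_\Gamma\SL\phi\,ds=12\int_\Gamma\phi\,ds\,,\\
\label{EQform}
\Re\int_\Gamma\bar\phi\,\SL\phi\,ds
=\int_\Gamma-|\phi''|^2+9r^2|\phi'|^2+\Big(\frac{99}2r^4-\frac92\Big)|\phi|^2\,ds\,.
\end{gather}
Dilation, the two translations and rotation give the eigenfunctions $r^3$,
$\cos3\vartheta$, $\sin3\vartheta$ and $rr'$. They have zero mean, and their
eigenvalues are $24$, $6$, $6$ and $0$. We denote their span by $\mathcal E$.

\begin{lem}
\label{LMlemspec}
On functions of zero mean, the only eigenvalues of $\SL$ with non-negative real
part, counted with algebraic multiplicity, are $24$, $6$, $6$ and $0$.
\end{lem}

\begin{proof}
Put $\varpi=2\pi/L_\Gamma=1.198\ldots$, so that $\varpi^4>2$ and
$9\varpi^2<13$. The operator $\SL$ commutes with $s\mapsto-s$ and with
$s\mapsto s+L_\Gamma/2$. By \eqref{EQmean}, the functions of zero mean thus
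split into four invariant classes. Each is spanned by the functions
$\cos m\varpi s$ or by the functions $\sin m\varpi s$, with $m\ge1$ of a fixed
parity. Each contains one of the four eigenfunctions above, as recorded in the
table below.

Write $\phi_m$ for the coefficients of $\phi$ in the normalised trigonometric
basis of a class. We shall bound \eqref{EQform} above by $\sum q_m|\phi_m|^2$.
By Ky Fan's principle, the real part of the trace of $\SL$ on any
two-dimensional invariant subspace is then at most the sum of the two largest
$q_m$. Indeed, summing the bound over an orthonormal basis of the subspace gives
$\sum q_mt_m$ with $0\le t_m\le1$ and $\sum t_m=2$. So it suffices to show, in
each class, that the sum of the two largest $q_m$ is less than the known
eigenvalue.

For even $m$ we use $r^2\le1$ and take $q_m=-2m^4+13m^2+45$. The two largest
values are $q_2=65$ and $q_4=-259$.

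For odd $m$ we need a better bound. On $[0,L_\Gamma/4]$ the function
$\varphi=\arcsin r$ satisfies $\varphi'=\sqrt{1+r^2}$, and so it is convex. It
agrees with $\varpi s$ at both endpoints, whence $\varphi\le\varpi s$. By
symmetry, $r^4\le r^2\le\sin^2\varpi s$ everywhere. Next,
\begin{align*}
\int_\Gamma|\phi|^2\sin^2\varpi s\,ds
&=\frac12\sum_m|\phi_m|^2\mp\frac14|\phi_1|^2
-\frac12\Re\sum_m\phi_m\bar\phi_{m+2}\\
&\le\Big(\frac34\mp\frac14\Big)|\phi_1|^2+\frac{13}{16}|\phi_3|^2
+2\sum_{m\ge5}|\phi_m|^2\,,
\end{align*}
with the upper sign for cosines. Here we used
$\frac12|\phi_3\phi_5|\le\frac1{16}|\phi_3|^2+|\phi_5|^2$ and split the other
products evenly. We apply this estimate to $\phi$ and to $\phi'$, noting that
differentiation exchanges sines and cosines. We may then take
$q_1=\frac{125}4$ for cosines, $q_1=\frac{99}2$ for sines, and in both cases
\begin{gather*}
q_3=-162+\tfrac{13}{16}\big(117+\tfrac{99}2\big)-\tfrac92<-31\,,\\
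q_m=-2m^4+26m^2+99<-500\qquad(m\ge5)\,.
\end{gather*}
We collect the results:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc}
\text{class}&\text{eigenfunction}&\text{eigenvalue}&\text{sum of two largest }q_m\\\hline
\text{cosines, $m$ even}&\cos3\vartheta&6&-194\\
\text{sines, $m$ even}&rr'&0&-194\\
\text{cosines, $m$ odd}&\sin3\vartheta&6&<1\\
\text{sines, $m$ odd}&r^3&24&<19
\end{array}
\]
In each row the last entry is less than the eigenvalue.
\end{proof}

We finish with the principle of linearised stability
\cite[Theorem 9.1.2]{Lunardi}, in the following form. Let $\SN$ be a smooth map
from a neighbourhood of zero in $C^4(\S^1)$ to $C^0(\S^1)$ with $\SN(0)=0$.
Suppose that $\SN'(0)$ is sectorial on $C^0$ with domain $C^4$, and that its
spectrum lies in $\{\Re\lambda\le-c\}$ for some $c>0$. Then solutions to
$\phi_\tau=\SN(\phi)$ with small initial data in $C^4$ are global and decay
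exponentially in $C^4$.

\begin{proof}[Proof of Theorem \ref{TMlem}]
Define real-linear maps $\phi\mapsto a(\phi),b(\phi)\in\C$ by requiring that
$\IP{a\Gamma+b}{\nu_\Gamma}$ be $25$ times the $L^2$-orthogonal projection of
$\phi$ onto $\mathcal E$. Let $\tilde\gamma=\Gamma+\phi\nu_\Gamma$ evolve from
$\gamma_0$ by the modified flow
\begin{equation}
\label{EQmod}
\IP{\partial_\tau\tilde\gamma}{\nu}
=-k_{ss}+\IP{(6-a(\phi))\tilde\gamma-b(\phi)}{\nu}
+\frac{13}{L_\Gamma}A(\tilde\gamma)\,.
\end{equation}
This is an equation $\phi_\tau=\SN(\phi)$ with $\SN(0)=0$. As the first
variation of $A$ is $-\int_\Gamma\phi\,ds$,
\[
\SN'(0)\phi=\SL\phi-\IP{a\Gamma+b}{\nu_\Gamma}
-\frac{13}{L_\Gamma}\int_\Gamma\phi\,ds\,.
\]
This is a lower-order perturbation of $-\partial_s^4$, so it is sectorial with
compact resolvent. It preserves $\mathcal E$ and the space $\mathcal Z$ of
functions of zero mean. On $\mathcal E$ it equals $\SL-25$. On
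$\mathcal Z/\mathcal E$ it agrees with $\SL$. On the quotient by $\mathcal Z$ it
is multiplication by $-1$, by \eqref{EQmean}. Lemma \ref{LMlemspec} now shows
that its spectrum lies in a half-plane $\{\Re\lambda\le-c\}$ with $c>0$.

Hence for small $\epsilon_1$ the solution $\phi$ is global and decays
exponentially in $C^4$. By Schauder estimates and interpolation it decays
exponentially in every $C^m$. Along \eqref{EQmod} we have
\[
\frac{dA}{d\tau}=\Big(12-2\Re a-\frac{13L}{L_\Gamma}\Big)A\,.
\]
Since $A(\gamma_0)=0$, the last term in \eqref{EQmod} vanishes for all time.

Define complex functions $\alpha(\tau)$, $\beta(\tau)$ and a time $t(\tau)$ by
\[
\alpha'=(a-6)\alpha\,,\qquad\beta'=b\alpha\,,\qquad t'=|\alpha|^4\,,
\]
with $\alpha(0)=1$ and $\beta(0)=t(0)=0$. Then
$\gamma=\alpha\tilde\gamma+\beta$ solves (CD) in the time $t$, with initial data
$\gamma_0$. Because $a$ and $b$ decay exponentially, $e^{6\tau}\alpha$ converges
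to some $\alpha_\infty\ne0$. It follows that $t$ and $\beta$ have finite limits
$T$ and $x_0$, with
\[
24(T-t)=|\alpha|^4(1+o(1))\,,\qquad\beta-x_0=o(|\alpha|)\,.
\]
Therefore $(24(T-t))^{-1/4}(\gamma-x_0)$ converges smoothly to
$(\alpha_\infty/|\alpha_\infty|)\Gamma$.
\end{proof}

\end{document}
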